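\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\wdt}{width}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Convexity and free boundary regularity\\ in a quasilinear dead core problem
\thanks{2020 \textit{Mathematics Subject Classification}. 35R35, 35J92, 35B08.}
\thanks{\textit{Key words and phrases}. $p$-Laplacian, dead core, free boundary,
convexity.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
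\maketitle

\begin{abstract}
We study the boundary of the dead core $\{u=0\}$ for the problem
$$
-\Delta_p u=\lambda u^{p-1}+a(x)u^{q-1},\quad u\geq0\quad\mbox{ in }
\Omega\subset\R^N,\leqno{(P_\lambda)}
$$
where $p>2$, $1<q<p$, $\lambda\in\R$, and $a$ is H\"older continuous. We prove
Caffarelli's alternative in the region $\{a<0\}$: at each free boundary point,
either the dead core is locally a $C^{1,\alpha}$ domain, or it is asymptotically
contained in thin slabs and has density zero. This holds in \textit{every}
dimension, for all exponents with $q_0(N)\le q<p$, and also for each $p>2$ if $q$
is close to $p$. The main step is to show that, for these exponents,
\textit{every} nonnegative solution of $\Delta_pu=u^{q-1}$ in $\R^N$ is convex.
\end{abstract}

\section{Introduction and main results}

Let $\Omega$ be a domain of $\R^N$, $N\ge2$. This article concerns the equation
$$
-\Delta_p u=\lambda u^{p-1}+a(x)u^{q-1},\quad u\geq0\quad\mbox{ in }\Omega,
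\leqno{(P_\lambda)}
$$
where $\lambda\in\R$, $1<q<p$, and the continuous weight $a$ may change sign.
By a solution we mean a continuous weak solution. Our results are local, so
boundary conditions play no role.

Since $q<p$, the strong maximum principle fails in
$\Omega_a^-:=\{x\in\Omega:a(x)<0\}$, and solutions may have a \textit{dead core}
there \cite{D}. Kaufmann, Ramos Quoirin and Umezu \cite[Theorem 1.8]{KRU} proved
that, for $\lambda\le0$ and under Dirichlet or Neumann conditions, all solutions
vanish in a given $\Omega'\Subset\Omega_a^-$ once $a^-$ is large enough. Dead
cores govern the number of solutions of $(P_\lambda)$, see \cite{BR,KRU}. Our aim
is to describe their shape, that is, the sets
\[
Z(u):=\{u=0\}\quad\mbox{and}\quad\Gamma(u):=\partial\{u>0\},
\]
the boundary being relative to the domain of $u$. Near a point of
$\Gamma(u)\cap\Omega_a^-$ the equation takes the form
\begin{equation}\label{dc}
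\Delta_pu=f(x)u^{q-1},\quad u\ge0,
\end{equation}
with $f=-a-\lambda u^{p-q}>0$. The following numbers will appear throughout:
\[
\beta:=\frac{p}{p-q},\qquad\gamma:=\frac p{p-1},\qquad s:=\frac{q(p-1)}{p-q}.
\]
Note that $s>q$, and that $s\to\infty$ as $q\to p^-$.

\subsection{Regular vs singular points}

We call $x_0\in\Gamma(u)$ \textit{regular} if, near $x_0$ and after a rotation,
$Z(u)$ is the subgraph of a function with H\"older continuous gradient. The
other points of $\Gamma(u)$ form the relatively closed \textit{singular set}
$\mathcal S(u)$. The \textit{width} of a bounded set is the least distance
between two parallel hyperplanes enclosing it.

\begin{theorem}\label{t1}
Given $N\ge2$ and $p_*>2$, there exists $s_0=s_0(N,p_*)$ with the following
property. Assume that $1<q<p$ and
\begin{equation}\label{hyp}
p\ge p_*,\qquad s\ge s_0.
\end{equation}
Let $u$ solve \eqref{dc} in an open subset of $\R^N$, with $f$ positive and
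locally H\"older continuous. Then every $x_0\in\Gamma(u)$ satisfies exactly one
of the following:
\begin{enumerate}
\item $x_0$ is regular.
\item $r^{-1}\wdt\big(Z(u)\cap B_r(x_0)\big)\to0$ as $r\to0$.
\end{enumerate}
Moreover, the limit in (2) is uniform on compact subsets of $\mathcal S(u)$.
\end{theorem}

Taking $q_0(N):=\max\{3,s_0(N,3)\}$ for the first item below, and $p_*=p$ for
the second one, we obtain:

\begin{corollary}\label{c1}
There exist $q_0(N)$ and, for each $p>2$, a number $q_1(N,p)\in(1,p)$ with the
following property. Assume that either
\begin{enumerate}
\item $q_0(N)\le q<p$, or
\item $p>2$ and $q_1(N,p)\le q<p$.
\end{enumerate}
If $\lambda\in\R$ and $a$ is locally H\"older continuous, then any solution of
$(P_\lambda)$ satisfies the above alternative on $\Gamma(u)\cap\Omega_a^-$. In
particular, at each point of this set the Lebesgue density of $Z(u)$ exists. It
equals $\frac12$ at regular points and $0$ at singular ones.
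\end{corollary}

\begin{remark}\strut
\begin{enumerate}
\item The thresholds do not depend on $a$, $\lambda$ or $\Omega$. By
\cite[Theorem 1.8]{KRU}, dead cores do occur for all the exponents considered
here. The positivity result \cite[Theorem 1.6]{KRU} also concerns $q$ close to
$p$, but its threshold depends on $a$.
\item No flatness, symmetry or monotonicity is assumed. To our knowledge, this
is the first result of this type for \eqref{dc} with $p\ne2$ and $N\ge3$.
\end{enumerate}
\end{remark}

For the obstacle problem ($p=2$, $q=1$) the alternative is the classical theorem
of Caffarelli \cite{C1,C2}. The case $p=2$, $1<q<2$ was treated by Alt and
Phillips \cite{AP} and Bonorino \cite{Bo}, and convex uniformly elliptic
operators by Wu and Yu \cite{WY}. When $p\neq2$ the operator degenerates along
the whole free boundary. The literature then provides growth estimates, porosity
and Hausdorff measure bounds, see \cite{KKPS,LS,YZ} for obstacle problems and
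\cite{ATU,dSS} for dead core and quenching problems. For the $p$-Laplacian with
a smooth nonconstant obstacle, Figalli, Krummel and Ros-Oton \cite{FKR} found
free boundaries with corners. They also singled out the lack of convexity of
blow-ups as a major difficulty in that problem.

\subsection{Convexity of entire solutions}

Theorem \ref{t1} rests on the next result, which requires no growth condition.

\begin{theorem}\label{t2}
Assume \eqref{hyp} and let $u\ge0$ solve $\Delta_pu=u^{q-1}$ in $\R^N$. Then
$u^{\frac{p-q}{p-1}}$ is convex. In particular, $u$ and $Z(u)$ are convex.
\end{theorem}

For $p=2$, entire solutions are convex because their pure second derivatives are
supersolutions of the linearized equation. This is false for $p\ne2$, and
Weiss' monotonicity formula is not available either. We argue as follows:
\begin{itemize}
\item A gradient bound and a radial barrier show that entire solutions are convex
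up to an error of order $s^{-1}\log s$ (Lemma \ref{almost}).
\item We take the largest convexity defect $\eta$ of \textit{all} entire
solutions at a short scale. A three-point maximum principle shows that a small
$\eta$ satisfies $\eta\le\eta/2$ (Lemma \ref{key}).
\item In this maximum principle the middle point may leave the segment joining
the other two, at a price dual to $|\xi|^{p/2}$. This keeps the three points
away from the set where the equation degenerates.
\item Lengths are measured by a Lorentzian form on the graph of the solution.
It matches the anisotropy of $\Delta_p$ and makes the estimates uniform as
$p\to\infty$, which is needed for Corollary \ref{c1}(1).
\end{itemize}

Concavity maximum principles go back to Korevaar \cite{Ko} and Kennington
\cite{Ke}. The penalized third point, and the gain produced by moving points
independently along their line, adapt ideas of Ishii and Lions \cite{IL}; see
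also Andrews and Clutterbuck \cite{AC}. The gradient bound is of Modica type
\cite{M}, and we prove it as in \cite{DS}. Section 4 adapts to $\Delta_p$ the
improvement of flatness of De Silva \cite{De} and De Silva and Savin \cite{DS}.
Lemma \ref{cone} uses a version of Caffarelli's directional monotonicity
argument \cite{C2}.

\subsection*{Final remarks}

We do not compute $s_0$, nor do we claim that the condition $s\ge s_0$ is
necessary when $p>2$. Our method does not cover $p<2$ or small values of $s$,
and in particular it does not cover $q=1$. Condition \eqref{hyp} enters only
through Theorem \ref{t2}: Sections 4 and 5 give the alternative for any $1<q<p$
for which the conclusion of that theorem holds.

\medskip

Section 2 collects basic properties of solutions, and Theorem \ref{t2} is proved
in Section 3. Flat free boundaries are treated in Section 4. The proof of
Theorem \ref{t1} is completed in Section 5.

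\subsection*{Notation}

\begin{itemize}
\item $B_r:=B_r(0)$, $x=(x',x_N)$, $B_r^+:=B_r\cap\{x_N>0\}$, and
$t^\pm:=\max(\pm t,0)$.
\item For $\xi\ne0$ we set
$\A(\xi):=|\xi|^{p-2}I+(p-2)|\xi|^{p-4}\xi\otimes\xi$. Thus
$\Delta_pu=\A(\nabla u):D^2u$, where $X:Y$ is the trace of $XY$.
\item $X[e]:=Xe\cdot e$ for a symmetric matrix $X$.
\item $w_{x_0,r}(x):=r^{-1}w(x_0+rx)$.
\item $c$ and $C$ are positive constants that may change from line to line.
\end{itemize}

\section{Scaling and entire solutions}

Given a positive function $b$, we say that $w\ge0$ solves $(E_b)$ if
$u:=w^\beta$ solves
$$
\Delta_pu=s\beta^{p-1}b(x)u^{q-1}.\leqno{(E_b)}
$$
Sub- and supersolutions are defined in the same way. Since $(\beta-1)(p-1)=s$ and
$\beta(q-1)=s-1$, the equation reads
$\dv(w^s|\nabla w|^{p-2}\nabla w)=sbw^{s-1}$. Hence
\begin{equation}\label{w}
w\Delta_pw=s\,(b-|\nabla w|^p)\quad\mbox{in }\{w>0\}.
\end{equation}
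Multiplying $w$ by a constant $\mu>0$ multiplies $b$ by $\mu^p$. We denote by
$\E$ the set of solutions of $(E_1)$ in $\R^N$. It is invariant under the
rescalings $w\mapsto w_{x_0,r}$.

The right-hand side of $(E_b)$ is nondecreasing in $u$, so the weak comparison
principle holds in bounded domains. Bounded solutions $u$ satisfy interior
$C^{1,\alpha}$ estimates \cite{DB}. By Schauder theory, any $w\in\E$ is smooth
where $w>0$ and $\nabla w\ne0$.

\begin{lemma}\label{basic}\strut
\begin{enumerate}
\item Let $w$ solve $(E_b)$ in $B_{4r}(x_0)$, with $\frac12\le b\le2$. Then
$\sup_{B_r(x_0)}w\le C(w(x_0)+r)$. If $x_0\in\overline{\{w>0\}}$, then
$\max_{\partial B_r(x_0)}w\ge cr$. Here $c,C$ depend on $N,p,q$.
\item Let $w_n$ solve $(E_{b_n})$ in $B_{R_n}$, where $R_n\to\infty$, $b_n\to1$
locally uniformly, and $\{w_n(0)\}$ is bounded. Then a subsequence converges to
some $w\in\E$, locally uniformly in $\R^N$ and in $C^1_{loc}(\{w>0\})$. If
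$0\in\Gamma(w_n)$ for all $n$, then $0\in\Gamma(w)$.
\item Every $w\in\E$ is Lipschitz continuous, with $|\nabla w|\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}\strut
\begin{enumerate}
\item We may take $r=1$. As $|\Delta_pu|\le C(1+u)^{p-1}$, the upper bound follows
from Harnack's inequality \cite{T} for $1+u$. If $c^p=\frac s{2(s+N-1)}$, then
$c|x-x_0|$ solves $(E_{1/2})$. By comparison, $w\le c$ on $\partial B_1(x_0)$
forces $w(x_0)=0$. This gives the lower bound if $w(x_0)>0$, and the general case
follows by continuity.
\item This follows from (1) and the $C^{1,\alpha}$ estimates.
\item By (2), $L:=\sup\{|\nabla w(0)|:w\in\E,\ w(0)=1\}$ is finite and achieved by
some $w$. By scaling, all elements of $\E$ are $L$-Lipschitz. Suppose that $L>1$
and set $e:=\nabla w(0)/L$. Then $\partial_ew$ has a maximum at $0$, so
$D^2w(0)e=0$. Dividing \eqref{w} by $w$ and differentiating along $e$, we find
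$\A(\nabla w):D^2\partial_ew=s(L^p-1)L>0$ at $0$, a contradiction.\qedhere
\end{enumerate}
\end{proof}

The next estimate shows that entire solutions are nearly convex if $s$ is large.

\begin{lemma}\label{almost}
Let $p,s\ge2$, $w\in\E$, $t\in[0,1]$, and $m=(1-t)x+ty$. If $w(m)\le2$, then
\[
w(m)-(1-t)w(x)-tw(y)\le C(N)\frac{\log s}{ps}
+\frac18\Big(|x-y|^2-|w(x)-w(y)|^2\Big).
\]
\end{lemma}

\begin{proof}
We may assume that $w(m)>0$. Set $\ep:=3N/s$, $r:=|\cdot-m|$, and
\[
g(r):=\int_0^r\Big(\frac\tau{\tau+\ep}\Big)^{\frac1{p-1}}d\tau .
\]
For $0<\mu<w(m)$, the function $\phi:=\mu+g(r)$ satisfies in $B_1(m)$
\[
\phi\le3,\qquad0\le\Delta_p\phi\le\frac N{r+\ep},\qquad
s(1-|\nabla\phi|^p)\ge\frac{s\ep}{r+\ep}.
\]
So $\phi$ is a supersolution of $(E_1)$. Since $w(m)>\phi(m)$, we have $w>\phi$
somewhere on $\partial B_1(m)$. Letting $\mu\to w(m)$, we find
$x_*\in\partial B_1(m)$ with $w(x_*)\ge w(m)+g(1)$. Moreover,
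\[
1-g(1)\le\frac1{p-1}\int_0^1\log\Big(1+\frac\ep\tau\Big)d\tau
\le C(N)\frac{\log s}{ps}.
\]
Now we average the inequality $|w(x_*)-w(\cdot)|^2\le|x_*-\cdot|^2$ over $x$ and
$y$, with weights $1-t$ and $t$. Writing $\bar w:=(1-t)w(x)+tw(y)$, we get
\[
(w(x_*)-\bar w)^2\le1+t(1-t)\big(|x-y|^2-|w(x)-w(y)|^2\big).
\]
The conclusion follows from $\sqrt{1+X}\le1+X/2$.
\end{proof}

\section{Convexity results}

In this section $p\ge p_*>2$ and $s\ge2$. Constants depend only on $N$ and $p_*$,
unless stated otherwise, and $o(1)$ denotes a quantity tending to $0$ as
$s\to\infty$, \textit{uniformly in} $p\ge p_*$. We fix numbers $i,j,\sigma$,
depending only on $p_*$, such that
\[
\gamma_*:=\frac{p_*}{p_*-1}<i<j<2,\qquad\frac12<\sigma<\frac1j,
\qquad\mbox{and we set}\quad\ell:=s^{-\sigma}.
\]
Note that $1<\gamma\le\gamma_*$.

To each $w\in\E$ we associate $v:=w^\gamma/\gamma$, which is a multiple of
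$u^{\frac{p-q}{p-1}}$. By \eqref{w} and Lemma \ref{basic}(3), we have
$v\in C^1(\R^N)$ and, in $\{v>0\}$,
\begin{equation}\label{v}
\Delta_pv=F:=s-(s-1)\rho\in[1,s],\qquad\mbox{where}\quad
\rho:=\frac{|\nabla v|^p}{\gamma v}=|\nabla w|^p.
\end{equation}
Given $x,y$ with $w(x),w(y)\le1$, and $t\in[0,1]$, we write
\[
h:=y-x,\qquad k:=v(y)-v(x),\qquad m:=(1-t)x+ty,
\]
and we define a length and a convexity defect by
\[
d=d(x,y):=\sqrt{(p+1)|h|^2-pk^2},\qquad
D=D(x,y,t):=p\big[v(m)-(1-t)v(x)-tv(y)\big].
\]
Observe that $|k|\le|w(y)-w(x)|\le|h|\le d$. We shall prove that
\[
\eta:=\sup\big\{D(x,y,t):\ w\in\E,\ w(x),w(y)\le1,\ d(x,y)\le\ell,\
t\in[0,1]\big\}
\]
vanishes for large $s$.

\begin{lemma}\label{eta}\strut
\begin{enumerate}
\item $0\le\eta\le Cs^{-1}\log s$. In particular, $\eta\ell^{-j}=o(1)$.
\item Let $w(x),w(y)\le1$ and $R\ge1$. Denote by $\tilde d,\tilde D$ the
quantities associated with $(w_{0,R},x/R,y/R,t)$. Then
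\[
\tilde D=R^{-\gamma}D\quad\mbox{and}\quad\tilde d\le\omega(R)\,d,\qquad
\mbox{where }\ \omega(R):=R^{-1}\sqrt{1+4\log R}.
\]
\item $D\le C\eta\,(1+d/\ell)^i$ whenever $w(x),w(y)\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}\strut
\begin{enumerate}
\item If $d\le\ell$, then $w(m)\le2$ and $p(|h|^2-|w(y)-w(x)|^2)\le\ell^2\le1/s$.
By the convexity of $r\mapsto r^\gamma/\gamma$ we have
$D\le p\,w(m)^{\gamma-1}[w(m)-(1-t)w(x)-tw(y)]$, so Lemma \ref{almost} applies.
\item The first identity is clear, and
$R^2\tilde d^2=d^2+p\big(1-R^{-\frac2{p-1}}\big)k^2\le(1+4\log R)d^2$.
\item For $R=C(1+d/\ell)^{i/\gamma_*}$ we have $\omega(R)d\le\ell$. Hence
$D\le R^\gamma\eta$ by (2).\qedhere
\end{enumerate}
\end{proof}

The following lemma is the core of this article.

\begin{lemma}\label{key}
There exists $C_1=C_1(N,p_*)$ with the following property. Let
$\kappa\in(0,1)$, let $s$ be large enough in terms of $N,p_*,\kappa$, and suppose
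that $\eta>0$. Then
\[
D(x,y,t)\le\eta\big[\,2\kappa+C_1v(m)^2+(d/\ell)^j\,\big]
\]
whenever $w\in\E$, $w(m)\le\frac12$, $|h|\le\frac18$, and $d\le\frac18$.
\end{lemma}

\begin{proof}
Set $\delta:=\kappa\eta$, $\chi:=t(1-t)$, $P:=\eta(d/\ell)^j$, and
\[
\Theta(e):=\max_{\xi\in\R^N}\big(p\,\xi\cdot e-\delta|\xi|^{p/2}\big),
\qquad e\in\R^N.
\]
Thus $\Theta$ is a positive multiple of $|e|^{\frac p{p-2}}$. The choice
$|\xi|=1+\frac1p$ gives $\Theta(e)\ge(p+1)|e|-2\delta$. Consider
\[
\Phi:=p\big[v(z)-(1-t)v(x)-tv(y)\big]-\chi P-C_1\eta\,v(z)^2-\Theta(z-m)
\]
on the set of all $(w,x,y,z,t)\in\E\times\R^{3N}\times[0,1]$ such that
\begin{equation}\label{adm}
w(z)\le\tfrac12,\qquad|z-m|\le\tfrac18,\qquad|h|\le\tfrac18,\qquad
d\le\tfrac18.
\end{equation}
The first three conditions give $w\le\frac34$ on the segment $[x,y]$, so $d$ is
well defined. By translation invariance and Lemma \ref{basic}(2), $\Phi$ achieves
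its maximum. It suffices to prove that $\Phi\le2\delta$ and then to take $z=m$.
So let us assume that $\Phi>2\delta$ at a maximum point $(w,x,y,z,t)$.

\medskip
\noindent\textit{Step 1: location of the maximum point.} Since
$v(z)-v(m)\le|z-m|$, the lower bound on $\Theta$ gives
\begin{equation}\label{loc}
|z-m|+\chi P+C_1\eta\,v(z)^2<D(x,y,t).
\end{equation}
In particular $x\ne y$ and $0<t<1$. We claim that $d\le C\ell$.

By symmetry we may assume that $t\le\frac12$. For $r\in(t,1)$ set
$D_r:=D(x,y,r)$ and $d_r:=d(x,x+rh)$. As $v(x+rh)-v(x)=rk+D_r/p$, we have
$d_r\le rd+|D_r|$. Replacing $(y,t)$ by $(x+rh,t/r)$ does not move $m$, and it
preserves \eqref{adm} if $d_r\le d$. In that case maximality yields
\begin{equation}\label{comp}
D_r\ge r(1-t)P-\Big(1-\frac tr\Big)\Big(\frac{d_r}d\Big)^jP
\ge(1-t)\Big[r-\Big(\frac{d_r}d\Big)^j\Big]P.
\end{equation}
This excludes $D_r=0$. Since $D(x,y,t)>0$, it follows that $D_r>0$ for all
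$r\in(t,1)$. If $d\ge\ell$, then Lemma \ref{eta} gives
\[
0<D_{3/4}\le C\eta(d/\ell)^i\le C\eta\ell^{-j}d=o(1)\,d.
\]
Thus $d_{3/4}\le(\frac34+o(1))d$, and \eqref{comp} shows that
$D_{3/4}\ge c\eta(d/\ell)^j$. As $i<j$, the claim follows.

By Lemma \ref{eta}(3) we now have $D\le C_0\eta$, where $C_0$ depends neither on
$C_1$ nor on $\kappa$. We fix $C_1:=64C_0$. Then \eqref{loc} gives
$v(z)<\frac18$, so that $w(z)<\frac12$. Hence all the inequalities in
\eqref{adm} are strict for large $s$. From now on, constants and $o(1)$ may also
depend on $\kappa$. We record that
\begin{equation}\label{P}
\ep:=\frac Pd\le C\frac\eta\ell=o(1),\qquad\frac P{d^2}\ge c\frac\eta{\ell^2},
\qquad v(z)>(1-t)v(x)+tv(y)+\frac{2\delta}p.
\end{equation}
We denote by $\xi_x,\rho_x,F_x$ the values of $\nabla v,\rho,F$ at $x$, and
similarly at $y$ and $z$.

\medskip
\noindent\textit{Step 2: a lower bound for the gradient.} Since $\Delta_pv\ge1$
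near $z$, comparison with a multiple of $|\cdot-z|^\gamma$ shows that
$\max_{\partial B_r(z)}v\ge v(z)+cr^\gamma$ for small $r$. If $z=m$, maximality
would give $v\le v(z)+O(|\cdot-z|^{\frac p{p-2}})$ near $z$. This is impossible,
because $\frac p{p-2}>\gamma$. Therefore
\[
\xi:=p^{-1}\nabla\Theta(z-m)\ne0.
\]
The condition $\nabla_z\Phi=0$ reads
\[
\mu_z\xi_z=\xi,\qquad\mbox{where}\quad\mu_z:=1-2C_1\eta\,v(z)/p.
\]
Thus $|\xi|\le1$, $\mu_z^p\ge1-C\eta v(z)$, and $v$ is smooth near $z$.

Let $\nu:=\xi/|\xi|$. We decompose vectors as $e=e_T+e_\nu\nu$ with
$e_T\perp\nu$, and we set
\[
Se:=\sqrt p\,e_T+e_\nu\nu,\qquad W:=p|\xi|^{p-2},\qquad H:=|\xi|^{p/2}/\delta.
\]
By Legendre duality, at the point $z-m$ we have
\begin{equation}\label{theta}
D^2\Theta[e]=\frac{2p}\delta|\xi|^{2-\frac p2}
\Big(|e_T|^2+\frac{2e_\nu^2}{p-2}\Big)\le C\frac{pH}W|Se|^2.
\end{equation}
Let $X:=p\mu_zD^2v(z)-2C_1\eta\,\xi_z\otimes\xi_z$ and $G:=p^{-1}\A(\xi):X$.
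Since $\A(\xi)=\mu_z^{p-2}\A(\xi_z)$, $|\xi|^p\le2v(z)$, and $F_z\ge1$, we find
\begin{equation}\label{G}
G\ge\mu_z^{p-1}F_z-C\eta|\xi|^p\ge(1-C\eta v(z))F_z\ge\tfrac12F_z.
\end{equation}
On the other hand, maximality in $z$ gives $X\le D^2\Theta$, so that
\begin{equation}\label{FH}
F_z\le2G\le CH.
\end{equation}
In particular $|\xi|^{p/2}\ge c\eta$. If $\rho_z<\frac12$, then $F_z\ge s/2$ and
\eqref{FH} gives $|\xi|^{p/2}\ge cs\eta$. If $\rho_z\ge\frac12$, then
$|\xi|^p\ge cv(z)\ge c\eta/p$ by \eqref{P}. Consequently
\begin{equation}\label{low}
M:=1+p(1-|\xi|^2)\le C\log\frac1\eta,\qquad
|\xi|\ge c\min\big\{\eta^{\frac1p},(s\eta)^{\frac2p}\big\}.
\end{equation}

\medskip
\noindent\textit{Step 3: the three gradients are close.} Set
\[
K:=\frac{j\chi P}{d^2},\qquad\mu_x:=1-t+Kk,\qquad\mu_y:=t-Kk,\qquad
n:=(p+1)h-pk\xi.
\]
We have $\mu_x+\mu_y=1$ and $|Kk|\le Kd=j\chi\ep$. Hence
$\mu_x=(1-t)(1+O(\ep))$ and $\mu_y=t(1+O(\ep))$. Differentiating $\Phi$ with
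respect to $x$, $y$ and $t$, we obtain
\begin{equation}\label{first}
p\mu_x(\xi_x-\xi)=Kn,\qquad p\mu_y(\xi_y-\xi)=-Kn,\qquad
p(\xi\cdot h-k)=(1-2t)P.
\end{equation}
The last identity implies
\begin{equation}\label{n}
\begin{gathered}
(p+1)|h_T|^2+Mh_\nu^2=d^2(1+O(\ep)),\qquad n\cdot h=d^2(1+O(\ep)),\\
n_T=(p+1)h_T,\qquad n_\nu=Mh_\nu+O(\ep d).
\end{gathered}
\end{equation}
Therefore $cd\le|S^{-1}n|\le C\sqrt M\,d$, and $\hat h:=Sh/d$ satisfies
$|\hat h|^2\le2$. We define $\zeta_x$, $\zeta_y$ and $\tau$ by
\[
\xi_x=\xi+\frac{|\xi|}pS\zeta_x,\qquad\xi_y=\xi+\frac{|\xi|}pS\zeta_y,\qquad
\tau:=|\zeta_x-\zeta_y|=\frac{K|S^{-1}n|}{\mu_x\mu_y|\xi|}.
\]
Then
\begin{equation}\label{zeta}
\mu_x\zeta_x+\mu_y\zeta_y=0,\qquad
\mu_x|\zeta_x|^2+\mu_y|\zeta_y|^2=\mu_x\mu_y\tau^2,\qquad
c\ep\le\tau|\xi|\le C\sqrt M\,\ep.
\end{equation}
Using \eqref{P}, \eqref{low} and $s\eta\le C\log s$, we deduce that
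\begin{equation}\label{tau}
\sqrt M\,\tau\le\frac C\ell\log\frac1\eta\,
\Big(\eta^{\frac1{\gamma_*}}+\frac1s(s\eta)^{1-\frac2p}\Big)
\le Cs^{\sigma-\frac1{\gamma_*}}\log^2s=o(1).
\end{equation}
In particular $\xi_x,\xi_y\ne0$. So $v$ is positive and smooth near $x$ and $y$.

For $|\zeta|\le\frac12$ let $\xi(\zeta):=\xi+|\xi|S\zeta/p$. A direct computation
gives
\[
|\xi(\zeta)|^2=|\xi|^2g(\zeta),\qquad S\A(\xi(\zeta))S=W\hat\A(\zeta),
\]
where, with $V(\zeta):=(1+\zeta_\nu/p)\nu+\zeta_T$,
\[
g(\zeta):=\Big(1+\frac{\zeta_\nu}p\Big)^2+\frac{|\zeta_T|^2}p,\qquad
\hat\A:=g^{\frac{p-2}2}\Big(\frac{S^2}p+\frac{p-2}p\,\frac{V\otimes V}g\Big).
\]
The function $p\log g$ is bounded in $C^3$ uniformly in $p$, hence so are
$\hat\A$ and $g^{p/4}$. Moreover $\hat\A(0)\ge\frac12I$, and the Hessian of
$g^{p/4}$ at $0$ has eigenvalues $\frac12$ and $\frac14(1-\frac2p)$. Hence, in a
ball $|\zeta|\le c$:
\begin{itemize}
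\item[(a)] $D^2g^{p/4}\ge cI$;
\item[(b)] for $0\le\theta\le1$, the matrix
$\Sigma(\zeta,\theta):=\big((1+\theta)\hat\A(\zeta)
-\frac18\hat h\otimes\hat h\big)^{1/2}$ is well defined, and its $C^2$ norm in
$(\zeta,\theta)$ is at most $C$.
\end{itemize}

\medskip
\noindent\textit{Step 4: second variation.} Given a direction
$(\dot x,\dot y,\dot z,\dot t)$, set
\[
\dot h:=\dot y-\dot x,\qquad\dot k:=\xi_y\cdot\dot y-\xi_x\cdot\dot x,\qquad
\dot d:=d^{-1}\big((p+1)h\cdot\dot h-pk\dot k\big).
\]
The second derivative of $\Phi$ in this direction is nonpositive, that is,
\begin{equation}\label{second}
X[\dot z]\le p\mu_xD^2v(x)[\dot x]+p\mu_yD^2v(y)[\dot y]+Q
+D^2\Theta\big[\dot z-(1-t)\dot x-t\dot y-\dot th\big],
\end{equation}
where
\begin{align*}
Q:={}&2p\dot t\big[(\xi_y-\xi)\cdot\dot y-(\xi_x-\xi)\cdot\dot x\big]
-2P\dot t^2+2j(1-2t)P\,\dot t\,\dot d/d\\
&+K\big[(j-2)\dot d^2+(p+1)|\dot h|^2-p\dot k^2\big].
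\end{align*}
We use two families of directions.

First we move one point at a time along $h$:
\begin{equation}\label{three}
(\dot x,\dot y,\dot z,\dot t)=(0,0,h,1),\qquad(h,0,0,t-1),\qquad(0,h,0,-t).
\end{equation}
In each case the term with $D^2\Theta$ vanishes. By \eqref{first} and \eqref{n},
both $p(1-t)(\xi_x-\xi)\cdot h$ and $-pt(\xi_y-\xi)\cdot h$ are equal to
$j\chi P(1+O(\ep))$, while $p(\xi_x\cdot h-k)$ and $p(\xi_y\cdot h-k)$ are
$O(P)$. So, in the second and third cases respectively,
\[
\dot d=\mp d(1+O(\ep)),\qquad(p+1)|\dot h|^2-p\dot k^2=d^2(1+O(\ep)).
\]
Up to errors $O(\ep)$, the three values of $Q/P$ are therefore
\[
-2,\qquad j(j+1)\chi-2(1-t)^2+2j(1-2t)(1-t),\qquad
j(j+1)\chi-2t^2-2j(1-2t)t.
\]
Their sum is $-2(2-j)\big(1+(j-1)\chi\big)$. Hence the three values of $Q$ add up
to at most $-(2-j)P$.

Next we move the three points together. For $l=1,\dots,N$, let $\dot t=0$ and
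\begin{equation}\label{sync}
\dot x=\sqrt W\,S^{-1}\Sigma(\zeta_x,0)e_l,\quad
\dot y=\sqrt W\,S^{-1}\Sigma(\zeta_y,0)e_l,\quad
\dot z=\sqrt W\,S^{-1}\Sigma(0,\theta)e_l,
\end{equation}
where $e_1,\dots,e_N$ is the canonical basis and $\theta\in[0,1]$ is to be chosen.
By (b) we have $|S\dot x|+|S\dot y|\le C\sqrt W$ and $|S\dot h|\le C\tau\sqrt W$.
Also $\dot k=\xi\cdot\dot h+E$, with $p|E|\le C\tau\sqrt W$. Since $j<2$, we
obtain from \eqref{tau} that
\[
Q\le K\big[(p+1)|\dot h_T|^2+M\dot h_\nu^2+2p|E||\dot h_\nu|\big]
\le CKM\tau^2W=o(1)\frac{WP}{d^2}.
\]
Furthermore, by \eqref{zeta} and Taylor's formula,
\[
|\Sigma(0,0)-\mu_x\Sigma(\zeta_x,0)-\mu_y\Sigma(\zeta_y,0)|\le C\chi\tau^2.
\]
Replacing $(\mu_x,\mu_y)$ by $(1-t,t)$ adds an error of at most
$C|Kk|\tau\le C\chi\tau^2$. So, by \eqref{theta}, the last term in
\eqref{second} is at most $CpH(\theta^2+\chi^2\tau^4)$.

We now add the inequalities \eqref{second} for the directions \eqref{sync} to
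those for the directions \eqref{three}, the latter multiplied by $W/(8d^2)$. By
the definition of $\Sigma$, the corresponding sums of $\dot x\otimes\dot x$,
$\dot y\otimes\dot y$ and $\dot z\otimes\dot z$ are exactly $\A(\xi_x)$,
$\A(\xi_y)$ and $(1+\theta)\A(\xi)$. Dividing by $p$ and using \eqref{v} and
\eqref{P}, we arrive at
\begin{equation}\label{sum}
(1+\theta)G\le\mu_xF_x+\mu_yF_y-c\frac\eta{\ell^2}|\xi|^{p-2}
+CH(\theta^2+\chi^2\tau^4).
\end{equation}

\medskip
\noindent\textit{Step 5: conclusion.} By \eqref{P},
\[
\mu_xv(x)+\mu_yv(y)=(1-t)v(x)+tv(y)-Kk^2\le v(z).
\]
The Cauchy--Schwarz inequality, (a) and \eqref{zeta} then give
\[
\mu_x\rho_x+\mu_y\rho_y\ge
\frac{\big(\mu_x|\xi_x|^{p/2}+\mu_y|\xi_y|^{p/2}\big)^2}{\gamma v(z)}
\ge(1+c\chi\tau^2)\frac{|\xi|^p}{\gamma v(z)}=(1+c\chi\tau^2)\mu_z^p\rho_z.
\]
Since $v(z)\rho_z\le C|\xi|^p$, it follows that
\[
F_z-\mu_xF_x-\mu_yF_y\ge cs\rho_z\chi\tau^2-Cs\eta|\xi|^p.
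\]
We insert this estimate and \eqref{G} in \eqref{sum}, and we choose
$\theta=c_1G/H$ with $c_1$ small. This choice is allowed by \eqref{FH}. We get
\begin{equation}\label{final}
\frac{F_z^2}H+s\rho_z\chi\tau^2+\frac\eta{\ell^2}|\xi|^{p-2}
\le C\Big(s\eta|\xi|^p+\eta\,v(z)F_z+H\chi^2\tau^4\Big).
\end{equation}
Recall that $s\ell^2=o(1)$. Moreover, by \eqref{P}, \eqref{zeta} and \eqref{tau},
\[
H\tau^2\le\frac{|\xi|\tau^2}\delta\le\frac{C\sqrt M\,\tau}\ell=o(1)\,s.
\]
In particular $s\eta|\xi|^p=o(1)\,\eta\ell^{-2}|\xi|^{p-2}$. For the other two
terms on the right of \eqref{final} we distinguish two cases:
\begin{itemize}
\item If $\rho_z\ge\frac12$, then $\eta v(z)F_z\le Cs\eta|\xi|^p$ and
$H\chi^2\tau^4=o(1)\,s\rho_z\chi\tau^2$.
\item If $\rho_z<\frac12$, then $F_z^2/H\ge s^2/(4H)$. On the other hand,
$\eta v(z)F_z\le s\eta\le Cs/H$ and $H\tau^4=o(1)\,s^2/H$.
\end{itemize}
In both cases the right-hand side of \eqref{final} is $o(1)$ times the left-hand
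side, which is positive. For large $s$ this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
We choose first $R\ge4$ and then $\kappa\in(0,1)$, depending only on $N$ and
$p_*$, so that
\[
2\kappa R^2+16C_1R^{-1}+R^{\gamma_*}\omega(R)^j\le\tfrac12.
\]
This is possible because $j>\gamma_*$. Let $s_0$ be so large that, for
$s\ge s_0$, Lemma \ref{key} applies and $\ell\le\frac18$.

Suppose that $\eta>0$, and let $(w,x,y,t)$ be as in the definition of $\eta$.
Then $w_{0,R}(m/R)\le2/R$ and $\tilde d\le\omega(R)\ell\le\frac18$. Applying
Lemma \ref{key} to $(w_{0,R},x/R,y/R,t)$, we find
\[
D=R^\gamma\tilde D\le\eta R^\gamma
\big[2\kappa+16C_1R^{-2\gamma}+\omega(R)^j\big]\le\eta/2.
\]
Hence $\eta\le\eta/2$, which is absurd. Therefore $\eta=0$.

Finally, let $w\in\E$ and $x,y\in\R^N$ be arbitrary. For large $r$, the
configuration $(w_{0,r},x/r,y/r,t)$ is admissible in the definition of $\eta$.
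Thus $v(m)\le(1-t)v(x)+tv(y)$, and $v$ is convex. Any solution $u$ as in the
statement is a multiple of $w^\beta$ for some $w\in\E$, so the proof is complete.
\end{proof}

\section{Flat free boundaries}

In this section $1<q<p$ are arbitrary, and constants may depend on $N,p,q$. The
linearization of \eqref{w} at $w=x_N$ is
\[
L_0\psi:=\Delta_{x'}\psi+(p-1)\partial_{NN}\psi+\frac{sp}{x_N}\partial_N\psi.
\]

\begin{lemma}\label{lin}
Let $L_0\psi=0$ and $|\psi|\le1$ in $B_1^+$. Then $\psi$ is Lipschitz continuous in
$B_{1/2}^+$, and there is $e'\in\R^{N-1}$ with $|e'|\le C$ and
$|\psi(x)-\psi(0)-e'\cdot x'|\le C|x|^2$ in $B_{1/2}^+$.
\end{lemma}

\begin{proof}
The function $x_N^{1-s\gamma}$ is annihilated by $L_0$ and blows up on
$\{x_N=0\}$. So the maximum principle holds for bounded functions, with no
condition on this hyperplane. Note also that
$L_0|x-y|^2\le2C_2:=2(N+p-2+sp)$ if $y_N>0$.

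Let $y_N>0$, $B_{2r}(y)\subset B_1$ and $l<N$. Write $t:=x_l-y_l$, and let
$\tilde x$ be the reflection of $x$ in $\{t=0\}$. In
$B_r(y)\cap\{t>0,\ x_N>0\}$ the maximum principle gives
\[
\tfrac12|\psi(x)-\psi(\tilde x)|\le r^{-2}\big(|x-y|^2+C_2t(r-t)\big).
\]
Hence $|\partial_l\psi(y)|\le C_2/r$. Since $L_0\partial_l\psi=0$, we may repeat
the argument. Thus the first and second derivatives of $\psi$ in $x'$ are bounded
in $B_{1/2}^+$. Now
$(p-1)\partial_N(x_N^{s\gamma}\partial_N\psi)=-x_N^{s\gamma}\Delta_{x'}\psi$, so
$x_N^{s\gamma}\partial_N\psi$ has a limit as $x_N\to0$. This limit is $0$, because
$\psi$ is bounded and $s\gamma>1$. Therefore $|\partial_N\psi|\le Cx_N$, and the
lemma follows.
\end{proof}

\begin{lemma}\label{imp}
For each small $r>0$ there exists $\ep_1(r)>0$ with the following property. Let
$w$ solve $(E_b)$ in $B_1$, with $0\in\Gamma(w)$. Assume that, for some
$\ep\in(0,\ep_1(r)]$,
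\[
|b-1|\le\ep^2\quad\mbox{and}\quad(x_N-\ep)^+\le w\le(x_N+\ep)^+\quad\mbox{in }B_1.
\]
Then there is a unit vector $\nu$ with $|\nu-e_N|\le C\ep$ such that
\[
(x\cdot\nu-r\ep/2)^+\le w\le(x\cdot\nu+r\ep/2)^+\quad\mbox{in }B_r.
\]
\end{lemma}

\begin{proof}
Let $w_n$ satisfy the assumptions with $\ep_n\to0$. It is enough to prove the
conclusion along a subsequence. We have $w_n\to x_N$ in $C^1_{loc}(B_1^+)$. By
\eqref{w}, on compact subsets of $B_1^+$ the functions
$\psi_n:=(w_n-x_N)/\ep_n$ satisfy $|\psi_n|\le1$ and
\[
\dv(A_n\nabla\psi_n)+V_n\cdot\nabla\psi_n=O(\ep_n),
\]
where $A_n\to\A(e_N)$ and $V_n\to sp\,e_N/x_N$ uniformly. By the Caccioppoli and
De Giorgi estimates, a subsequence converges locally uniformly in $B_1^+$ to a
function $\psi$ as in Lemma \ref{lin}. We set $\psi(x):=\psi(x',0)$ for $x_N<0$.
We claim that, given $\delta\in(0,1)$, for large $n$ we have
\begin{equation}\label{trap}
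\big(x_N+\ep_n(\psi-5\delta)\big)^+\le w_n\le\big(x_N+\ep_n(\psi+5\delta)\big)^+
\quad\mbox{in }B_{1/4}.
\end{equation}

For $|y'|\le\frac14$ consider
\[
\mathcal C:=\{|x'-y'|<r_1,\ |x_N|<r_2\},\qquad
Q:=\frac3{r_1^2}\Big(|x'-y'|^2-\frac N{p-1}x_N^2\Big)-x_N.
\]
We choose $r_1<\frac18$ and then $r_2<r_1$, independently of $y'$, so that in
$\mathcal C$
\[
|\psi-\psi(y',0)|\le\delta\quad\mbox{and}\quad
\big|Q-3r_1^{-2}|x'-y'|^2\big|\le\delta.
\]
The functions $\phi_\pm:=x_N+\ep_n\big(\psi(y',0)\pm(3\delta+Q)\big)$ satisfy
\[
\Delta_p\phi_\pm=\mp\frac{6\ep_n}{r_1^2}+O(\ep_n^2),\qquad
|\nabla\phi_\pm|^p=1\mp p\ep_n\Big(1+\frac{6Nx_N}{(p-1)r_1^2}\Big)+O(\ep_n^2).
\]
Moreover $x_N\ge-C\ep_n$ where $\phi_\pm>0$. Since $s>1$, the fields
$(\phi_\pm^+)^s|\nabla\phi_\pm|^{p-2}\nabla\phi_\pm$ are of class $C^1$. So, for
large $n$, $\phi_+^+$ is a supersolution and $\phi_-^+$ is a subsolution of
$(E_{b_n})$ in $\mathcal C$.

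On $\partial\mathcal C$ we have $\phi_-^+\le w_n\le\phi_+^+$. Indeed, on the
lateral part this follows from the flatness assumption, on the top from
$\psi_n\to\psi$, and on the bottom all three functions vanish. By comparison, the
same inequalities hold in $\mathcal C$. Taking $x'=y'$ gives \eqref{trap} for
$|x_N|<r_2$, and for $|x_N|\ge r_2$ it is clear.

As $0\in\Gamma(w_n)$, \eqref{trap} forces $\psi(0)=0$. Let $\nu_n$ be the unit
vector in the direction of $(\ep_ne',1)$. By Lemma \ref{lin},
$|x_N+\ep_n\psi-x\cdot\nu_n|\le C\ep_nr^2+C\ep_n^2r$ in $B_r$. The conclusion
follows from \eqref{trap} if $Cr\le\frac18$ and $5\delta\le r/8$.
\end{proof}

\begin{proposition}\label{flat}
Given $\alpha\in(0,1)$, there exists $\ep_0>0$ with the following property. If $w$
solves $(E_b)$ in $B_1$, $0\in\Gamma(w)$, and
\[
\|b-1\|_{C^{0,\alpha}(B_1)}+\|w-x_N^+\|_{L^\infty(B_1)}\le\ep_0,
\]
then $0$ is a regular point.
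\end{proposition}

\begin{proof}
By Lemma \ref{basic}(1), $w=0$ in $B_{3/4}\cap\{x_N\le-C\ep_0\}$. Fix $r$ as in
Lemma \ref{imp}, with $r^\alpha\le\frac14$, and let
$x_0\in\Gamma(w)\cap B_{1/4}$. If $\ep_0$ is small, that lemma applies to
$b(x_0)^{-1/p}w_{x_0,1/4}$ with $\ep=C\sqrt{\ep_0}$. It can be iterated, since
each step halves $\ep$ and divides the bound on the oscillation of the
coefficient by at least $4$.

Define $\alpha'$ by $r^{\alpha'}=\frac12$. The iteration provides a unit vector
$\nu(x_0)$, with $|\nu(x_0)-e_N|\le C\ep$, such that for $x\in B_{1/4}(x_0)$
\[
\begin{array}{ll}
w(x)>0&\mbox{if }(x-x_0)\cdot\nu(x_0)>C\ep|x-x_0|^{1+\alpha'},\\
w(x)=0&\mbox{if }(x-x_0)\cdot\nu(x_0)<-C\ep|x-x_0|^{1+\alpha'}.
\end{array}
\]
Since this holds for every such $x_0$, near the origin $Z(w)$ is the subgraph of a
$C^{1,\alpha'}$ function.
\end{proof}

\section{Dead core solutions}

It remains to show that a convex dead core with interior points has no conical
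singularities.

\begin{lemma}\label{cone}
Let $w\in\E$, $w\not\equiv0$, be such that $v=w^\gamma/\gamma$ is convex. If
$Z=Z(w)$ is a cone with vertex $0$ and nonempty interior, then
$w=(x\cdot\nu)^+$ for some unit vector $\nu$.
\end{lemma}

\begin{proof}
Here constants may depend on $w$. Set $\mathcal K:=-Z$, $U:=\{w>0\}$ and
$u:=w^\beta$. By convexity, $w$ is nondecreasing in every direction of
$\mathcal K$. We fix a unit vector $e_0$ in the interior of $\mathcal K$, so that
$\partial_{e_0}w\ge c|\nabla w|$. The interior of $\mathcal K$ lies in $U$, since
otherwise $0$ would be an interior point of the cone $Z$. Any half-line with
direction $e_0$ starting in $U$ stays in $U$ and enters the interior of
$\mathcal K$. Hence $U$ is connected.

Let $x\in U$ and $r:=\dist(x,Z)$. The ball $B_{cr}(x-\frac r2e_0)$ lies in
$U\cap(x-\mathcal K)$, so $w(x)\ge cr$ by Lemma \ref{basic}(1). By convexity
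$|\nabla v(x)|\ge v(x)/r$, and thus $|\nabla w(x)|\ge c$. Applying the Schauder
estimates to $w_{x,w(x)}$, we conclude that
\begin{equation}\label{bounds}
c\le\partial_{e_0}w\le|\nabla w|\le1\quad\mbox{and}\quad|D^2w|\le C/w
\quad\mbox{in }U.
\end{equation}
With $c_0:=s\beta^{p-1}$, consider in $U$ the operator
\[
L\varphi:=\dv(\A(\nabla u)\nabla\varphi)-(q-1)c_0u^{q-2}\varphi.
\]
Then $L\partial_eu=0$ for every $e$, and $Lu=(p-q)c_0u^{q-1}$. By \eqref{bounds},
for any $x_0\in B_1$ we have
\[
\big|L\big(|x-x_0|^2\partial_{e_0}u\big)\big|\le Cw^{s-1}=Cu^{q-1}
\quad\mbox{in }U\cap B_2.
\]

Let $e\in\partial\mathcal K$ and suppose that $\partial_eu\not\equiv0$. By the
strong maximum principle, $\partial_eu>0$ in $U$. For $x_0\in U\cap B_1$ set
\[
\varphi:=\Lambda\,\partial_eu-u+\ep\big(|x-x_0|^2-\tfrac12\big)\partial_{e_0}u,
\]
where $\ep>0$, independent of $x_0$, is so small that $L\varphi<0$ in
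$U\cap B_2$. By \eqref{bounds}, $u\le\frac\ep2\partial_{e_0}u$ where
$w\le c\ep$, while $\partial_eu$ has a positive minimum on
$\{w\ge c\ep\}\cap\overline{B_2}$. So we can choose $\Lambda>0$, independent of
$x_0$, such that $\varphi\ge0$ on $\partial B_1(x_0)$. Also $\varphi=0$ on
$\partial U$, and $\varphi$ cannot have a negative interior minimum. Hence
$\varphi(x_0)\ge0$.

It follows that $u$ is nondecreasing in $B_1$ in the direction
$\tilde e:=e-\frac\ep{2\Lambda}e_0$. As $u(0)=0$, this gives
$\tilde e\in\mathcal K$. But then $e$ is an interior point of $\mathcal K$, a
contradiction.

Thus $\partial\mathcal K$ lies in the proper subspace
$\{e:\partial_eu\equiv0\}$, which must then be a hyperplane. So $Z$ is a
half-space $\{x\cdot\nu\le0\}$ and $u$ depends only on $x\cdot\nu$. Integrating
the equation once, we get $|u'|^p/\gamma=c_0u^q/q$, that is, $w'=1$ in $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
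Let $s_0$ be as in the proof of Theorem \ref{t2}. Clearly (1) and (2) exclude each
other. The function $w:=u^{1/\beta}$ solves $(E_b)$ with $b=f/(s\beta^{p-1})$.
Assume by contradiction that there are points $x_n$ in a compact subset of
$\mathcal S(u)$, radii $r_n\to0$, and $\delta>0$ such that
\[
\wdt\big(Z(u)\cap B_{r_n}(x_n)\big)\ge\delta r_n.
\]
By Lemma \ref{basic}(2), we may assume that $w_n:=b(x_n)^{-1/p}w_{x_n,r_n}$
converges to some $\bar w\in\E$ with $0\in\Gamma(\bar w)$. By uniform convergence,
$Z(\bar w)$ is not contained in a hyperplane. It is convex by Theorem \ref{t2}, so
it has nonempty interior.

Let $\hat w\in\E$ be a limit of $\bar w_{0,r}$ along a sequence $r\to0$, and let
$T$ be the tangent cone of $Z(\bar w)$ at $0$. Then $T\subset Z(\hat w)$. All the
functions $\bar w_{0,r}$ are positive outside $T$, so Lemma \ref{basic}(1) shows
that $Z(\hat w)$ contains no ball disjoint from $T$. As $Z(\hat w)$ is convex with
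nonempty interior, we get $Z(\hat w)=T$. By Theorem \ref{t2} and Lemma
\ref{cone}, $\hat w=x_N^+$ after a rotation.

Let $\alpha$ be a H\"older exponent of $f$ near the above compact set, and let
$\ep_0$ be given by Proposition \ref{flat}. We fix $r>0$ such that
$|\bar w_{0,r}-x_N^+|\le\ep_0/2$ in $B_1$. For large $n$, the function
$(w_n)_{0,r}$ satisfies the assumptions of that proposition. Hence $x_n$ is a
regular point, a contradiction.
\end{proof}

\end{document}
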